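# Abstract machines for game semantics, with optimal overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fredriksson and Ghica compile ICA, a higher-order language with shared-state concurrency, to networks of heap and register abstract machines (HRAMs). Their nets implement the game semantics of the source term with constant-size messages and no garbage collection, but have no cost bound. We give a compiler with the same guarantees which spends, amortised, $O(1)$ messages and $O(\log|M|)$ instructions on each reduction step of a term $M$. This holds under every schedule and for every placement of subterms on nodes. The original nets can need $n^d$ messages for $O(n)$ steps, for any fixed $d$. We then show that the logarithm cannot be removed. There are PCF terms of one fixed type on which every correct HRAM net, scheduled round-robin, needs $\Omega(\log|M|)$ instructions per step, on arbitrarily long plays against a sequential Opponent.

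## 1 Introduction

A game model describes a program by the messages it exchanges with its environment, so it can be read as the specification of a communication protocol. Danos, Herbelin and Regnier [8] related such models to abstract machines. Fredriksson and Ghica [10] took the idea to networks of conventional computers. Their main theorem says that every term of ICA compiles to an HRAM net that implements its strategy. Messages have constant size, and memory is released as questions are answered.

Their compiler builds a net for each subterm and relays every move between these nets through a mediating machine. They describe the result as inefficient and leave its optimisation open. Two questions follow. How cheaply can a strategy be implemented without giving up these guarantees? Can the overhead per source step be a constant, independent of the program?

**Contribution.** We answer both questions.

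- **Upper bound (Theorem 4.1).** Every ICA term $M$, under every placement, compiles to a memory-safe HRAM net that implements its strategy. Each source step costs $O(1)$ messages and $O(\log|M|)$ instructions, amortised, with absolute constants. Parallel composition and semaphores, which are omitted from the presentation in [10], are included.
- **Separation (Proposition 4.4).** No peephole optimisation that still relays the moves between a function and its argument can achieve this. There are terms that take $O(dm)$ steps, and for which $(2m)^d$ moves must be relayed.
- **Lower bound (Theorem 5.1).** Constant overhead is impossible, and the logarithm is optimal up to a constant factor. The bound holds for all correct nets, however they are produced and whether or not they free memory.

**Other related and relevant work.** Accattoli, Dal Lago and Vanoni [3] compare the classical game machines with the Krivine machine on closed pure terms. The interaction machine can be exponentially slower, while the jumping and pointer machines are at most quadratically slower. Catozi, Dal Lago and Vanoni [6] study the machines in between. Castellan and Clairambault [5] give a multi-token machine for higher-order concurrency and relate it to game semantics. Krivine nets [11] already distribute a Krivine machine by passing pointers to closures, but treat sequential PCF and do not address the reclamation of those closures.

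A logarithmic dependence on the size of the term was obtained for the sequential pure $\lambda$-calculus by Accattoli and Barras [1]; see [2] for flat environments. Our upper bound extends it to open, concurrent, stateful and distributed programs without garbage. We know of no earlier matching lower bound.

Several ingredients are borrowed. We use the stack discipline of Algol [18], Myers's random-access lists [17], the elimination of variable chains [12], and swap-based queues as in [16]. The reference machine is in the style of operational game semantics [14, 15]. The lower bound adapts Chazelle's counting of nearby pairs in a pointer structure [7]. It treats names as indivisible, as Ben-Amram and Galil treat data [4]. Unlike the addresses in their simulation problem, all our access patterns are written in the program and are known to the compiler.

## 2 Nets and their cost

In this section we recall the target machines and introduce a convenient way of programming them.

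### 2.1 HRAM nets

A *datum* is an integer, an atomic name, or $\emptyset$. An *engine* has a heap, which maps names to cells with two components, and threads with $r$ registers each. A message arriving at an input port starts a thread on the code for that port. The instructions of [10] are as follows.

- `new`, `get` and `free` allocate, read and release a cell.
- `update` atomically swaps a register with the second component of a cell.
- `flip` exchanges two registers, `set` loads an integer or $\emptyset$, and `ifzero` branches.
- `spark` passes the first three registers to a port. This is a jump if the port is wired to the same engine, and a message otherwise.
- `end` stops the thread.

A *net* is a finite set of engines wired point-to-point, with an external interface. Messages are delivered asynchronously. A net *implements* a set of traces $S$ if it can produce every trace in $S$ and is *P-closed* with respect to $S$. The latter means that any output it can make after a trace in $S$ gives a trace in $S$.

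We add the two kinds of instruction that ICA needs and that [10] leaves unspecified. One is integer operations, including comparison. The other is `fork`, which starts a second thread with a copy of the registers. Without `fork` one input never yields two outputs, as parallel composition requires. No instruction blocks waiting for another thread.

As usual in nominal semantics, the names introduced by `new` and by the environment are new to the whole run. The *time* of a run is its total number of transitions.

### 2.2 Located flowcharts

A *located flowchart* is a finite flowchart whose vertices are assigned to nodes. One node is the *gateway*. Threads have a bounded number of variables, and heap records have a bounded number of fields.

A vertex may compute, test, fork or end. It may allocate or free a record on its own node, or read or atomically swap a field of such a record. At the gateway it may make an output and end, and each input starts a thread at a designated gateway vertex. Edges may cross between nodes. A vertex may also make a *computed jump* to the vertex whose number, or *label*, is held in a variable.

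**Lemma 2.1.** *A located flowchart with $V$ vertices is realised by a net of size polynomial in $V$, with one engine per node and four registers. A computed jump takes $O(\log V)$ transitions and every other action takes $O(1)$. A change of node takes $O(1)$ messages, and no other internal messages are sent.*

*Proof.* A record is a list of cells, with the link in the first component and the field in the second. The variables of a thread are kept in a private record whose name is in register 0, so that they survive jumps. The other three registers suffice to walk records and to move, combine or swap data. A fork copies the private record. An output or `end` frees it.

Each vertex has its own port. To cross to another node, a thread sends the name of its private record. The receiving engine allocates a new record and fetches the variables one at a time. Each message carries the two record names and one datum, and each stage of this dialogue has its own ports. The old record is then freed.

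Number the vertices so that those of each node form an interval. A computed jump uses one balanced tree of comparisons to select the node, crosses to it if necessary, and uses a second tree to select the vertex.

Links never change and private records are not shared. A read or swap of a field therefore takes effect at a single `get` or `update`. ∎

## 3 A reference machine for ICA

We need a notion of source step that applies to open terms. In this section we define one by substitution, and show that it generates exactly the game semantics.

### 3.1 The language ICA

Types and terms are
$$A::=\mathsf{com}\mid\mathsf{exp}\mid A\to A\mid A\times A,\qquad M::=x\mid c\mid\lambda x.M\mid MM\mid(M,M)\mid\pi_iM\mid\mu x.M .$$
As in [10], $\mathsf{var}=\mathsf{exp}\times(\mathsf{exp}\to\mathsf{com})$ and $\mathsf{sem}=\mathsf{com}\times\mathsf{com}$. The constants are the literals, with $\mathsf{skip}$ written $0$, binary arithmetic operations $\mathsf{op}$, and the following, where $\beta$ is a ground type:
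$$\mathsf{if}:\mathsf{exp}\to\beta\to\beta\to\beta,\qquad \mathsf{seq}:\mathsf{com}\to\beta\to\beta,\qquad \mathsf{par}:\mathsf{com}\to\mathsf{com}\to\mathsf{com},$$
$$\mathsf{new}:(\mathsf{var}\to\beta)\to\beta,\qquad\mathsf{newsem}:(\mathsf{sem}\to\beta)\to\beta .$$
The fixpoint constant is $\lambda f.\mu x.fx$. The size $|M|$ counts syntax nodes and ignores types.

### 3.2 Game traces

We use the model of Ghica and Murawski [13], summarised in [9], in the nominal notation of [10].

A *spine* for $A$ is a list of arguments and projections that eliminates $A$ down to a ground type. Forgetting the arguments leaves its *shape*. The initial questions of $A$ are the shapes. A question enables the answers of its ground type and the initial questions of its argument types, with the opposite polarity. The arena of $\Gamma\vdash A$ treats the variables of $\Gamma$ as extra arguments.

Each question introduces a fresh name, and each non-initial move carries the name of its justifier. A justified sequence is a *play* if the following hold.

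- The justifier of each move is still unanswered when the move is made.
- A question is answered only after all the questions it justifies have been answered.

A play is *complete* if all its questions are answered, and *well-opened* if it has just one initial question. A *legal* Opponent makes only moves that extend the play to a play.

A *strategy* is a non-empty set of plays closed under prefixes, renaming and legal O-moves. It must also be *saturated*: two adjacent moves may be swapped whenever the result is a play, unless the first is an O-move and the second a P-move. The strategy $[\![M]\!]$ consists of the interleavings of its well-opened plays, which are given as follows.

**Variables and constants** denote the least strategies containing these *generating plays*.

- For a variable, each O-move is followed at once by its copy.
- Literals, $\mathsf{op}$, $\mathsf{if}$ and $\mathsf{seq}$ have their usual sequential plays.
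- For $\mathsf{par}$, P asks both arguments, and answers when both have been answered.
- For $\mathsf{new}$, P calls the argument and copies its answer. In between, P replies at once to a read with the current value, initially $0$. It replies to a write by asking for the value, and to that value by storing it and acknowledging.
- For $\mathsf{newsem}$ the plays are similar. Grabs and releases are acknowledged at once and alternate, starting with a grab.

**Abstraction, pairing and projection** are relabelling, union and restriction.

**Application** $MN$, with $N:B$, is given by *interactions*. An interaction consists of a well-opened play of $[\![M]\!]$ and, for each initial $B$-question in it, a well-opened play of $[\![N]\!]$. These are interleaved so as to share their $B$-moves. To obtain a play of $[\![MN]\!]$, delete the $B$-moves and let the initial question justify the $\Gamma$-initial questions of the copies of $N$.

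**Recursion** is given by $[\![\mu x.M]\!]=\bigcup_i[\![X_i]\!]$. Here $X_0=\Omega$ makes no P-moves and $X_{i+1}=(\lambda x.M)X_i$.

### 3.3 The machine

Run-time terms may contain *external variables* $p.j$, standing for the $j$-th argument of the O-question named $p$. They may also contain constants $\mathsf{rd}_\ell,\mathsf{wr}_\ell,\mathsf{grab}_\ell,\mathsf{rel}_\ell$ for locations $\ell$.

A *thread* $\langle M\mid E\mid\kappa\rangle$ consists of a term, a spine and a continuation. A continuation is a list of *frames* ending in a frame $\mathsf{ret}\,p$. We omit an empty spine, and $v,w$ range over literals. A configuration consists of threads, a store, and *calls* $p\mapsto(E,\kappa)$. The silent steps are
$$
\begin{aligned}
\langle MN\mid E\mid\kappa\rangle&\to\langle M\mid N\cdot E\mid\kappa\rangle\\
\langle\pi_iM\mid E\mid\kappa\rangle&\to\langle M\mid\pi_i\cdot E\mid\kappa\rangle\\
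\langle\lambda x.M\mid N\cdot E\mid\kappa\rangle&\to\langle M[N/x]\mid E\mid\kappa\rangle\\
\langle(M_1,M_2)\mid\pi_i\cdot E\mid\kappa\rangle&\to\langle M_i\mid E\mid\kappa\rangle\\
\langle\mu x.M\mid E\mid\kappa\rangle&\to\langle M[\mu x.M/x]\mid E\mid\kappa\rangle\\
\langle\mathsf{op}\mid M\cdot N\mid\kappa\rangle&\to\langle M\mid\mathsf{op}(\square,N)\cdot\kappa\rangle\\
\langle v\mid\mathsf{op}(\square,N)\cdot\kappa\rangle&\to\langle N\mid\mathsf{op}(v,\square)\cdot\kappa\rangle\\
\langle w\mid\mathsf{op}(v,\square)\cdot\kappa\rangle&\to\langle v\mathbin{\mathsf{op}}w\mid\kappa\rangle\\
\langle\mathsf{if}\mid M\cdot N_0\cdot N_1\mid\kappa\rangle&\to\langle M\mid\mathsf{if}(N_0,N_1)\cdot\kappa\rangle\\
\langle\mathsf{seq}\mid M\cdot N\mid\kappa\rangle&\to\langle M\mid\mathsf{if}(N,N)\cdot\kappa\rangle\\
\langle v\mid\mathsf{if}(N_0,N_1)\cdot\kappa\rangle&\to\langle N_0\mid\kappa\rangle\text{ if }v=0,\text{ and }\langle N_1\mid\kappa\rangle\text{ otherwise,}
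\end{aligned}
$$
together with the following steps on the store. Fresh locations hold $0$.

- $\langle\mathsf{par}\mid M\cdot N\mid\kappa\rangle$ becomes $\langle M\mid\mathsf{join}\,\ell\cdot\kappa\rangle$ and $\langle N\mid\mathsf{join}\,\ell\cdot\kappa\rangle$, with $\ell$ fresh. The two threads share this continuation. The first to return to it sets $\ell$ to $1$ and ends. The second discards $\ell$ and becomes $\langle0\mid\kappa\rangle$.
- $\langle\mathsf{new}\mid M\mid\kappa\rangle\to\langle M\mid(\mathsf{rd}_\ell,\mathsf{wr}_\ell)\mid\mathsf{del}\,\ell\cdot\kappa\rangle$, with $\ell$ fresh. The rule for $\mathsf{newsem}$ is the same, with $(\mathsf{grab}_\ell,\mathsf{rel}_\ell)$.
- $\langle v\mid\mathsf{del}\,\ell\cdot\kappa\rangle\to\langle v\mid\kappa\rangle$, discarding $\ell$.
- $\langle\mathsf{rd}_\ell\mid\kappa\rangle\to\langle v\mid\kappa\rangle$, where $\ell$ holds $v$.
- $\langle\mathsf{wr}_\ell\mid M\mid\kappa\rangle\to\langle M\mid\mathsf{set}\,\ell\cdot\kappa\rangle$, and $\langle v\mid\mathsf{set}\,\ell\cdot\kappa\rangle\to\langle0\mid\kappa\rangle$, storing $v$ in $\ell$.
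- $\langle\mathsf{grab}_\ell\mid\kappa\rangle\to\langle0\mid\kappa\rangle$ if $\ell$ holds $0$, which it changes to $1$. The constant $\mathsf{rel}_\ell$ does the reverse.

The *generic spine* $E(p)$ of a question $p$ has the shape of that question, with the variables $p.j$ as its arguments. The visible steps, in which Opponent plays legally, are as follows.

- An initial question $p$ starts $\langle M[p]\mid E(p)\mid\mathsf{ret}\,p\rangle$. Here $M[p]$ replaces the variables of $\Gamma$ by the corresponding $p.j$, which are left out of $E(p)$.
- A thread $\langle p.j\mid E\mid\kappa\rangle$ asks the question with the shape of $E$ in argument $j$, justified by $p$ and with a fresh name $p'$. It becomes the call $p'\mapsto(E,\kappa)$.
- An O-question $p''$ in argument $j$ of a call $p'\mapsto(E,\kappa)$ starts $\langle E_j\mid E(p'')\mid\mathsf{ret}\,p''\rangle$, where $E_j$ is the $j$-th argument in $E$.
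- A thread $\langle v\mid\mathsf{ret}\,p\rangle$ answers $p$ with $v$ and ends.
- An O-answer $v$ to a call $p'\mapsto(E,\kappa)$ replaces the call by $\langle v\mid\kappa\rangle$.

Only the first two silent rules are administrative. In a complete run every spine entry they push is later consumed by a reduction or by a P-question. Counting them therefore changes the cost measure of Section 4 by only a constant factor on complete runs.

Write $\mathrm{Tr}(M)$ for the set of traces. The main result of this section is the following.

**Theorem 3.1.** $\mathrm{Tr}(M)=[\![M]\!]$ *for every ICA term $M$.*

It follows from the lemmas below. Different initial questions start computations that share nothing, so we consider only well-opened plays.

Regard the threads, calls and frames of a configuration as vertices. The parent of a vertex is the first frame of the continuation that follows it. The parent of $\mathsf{ret}\,p$ is the call that justified $p$, if there is one.

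**Lemma 3.2.** *In every reachable configuration the following hold.*

1. *The vertices form a forest in which threads are leaves. The calls and the $\mathsf{ret}$ frames are the unanswered P- and O-questions. Each frame has one child, except that a join whose location holds $0$ has two.*
2. *A vertex whose terms mention $p.j$ lies below $\mathsf{ret}\,p$. A vertex that uses a variable or semaphore $\ell$ lies below $\mathsf{del}\,\ell$.*
3. *The trace so far is a play.*

*Proof.* By induction on the run. A silent step changes only a leaf and the frame above it, or inserts a frame above a leaf. Terms move only between these vertices. When $\mathsf{del}\,\ell$ or $\mathsf{ret}\,p$ is removed, its only descendant is a thread holding a literal, so no use of $\ell$ or $p.j$ survives. An O-question copies a term from a call to a new descendant of that call. A legal O-answer concerns a call without children. This gives (1) and (2).

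By (2), the justifier of a P-question is unanswered, and every call justified by $p$ lies below $\mathsf{ret}\,p$. No such call remains when $p$ is answered. This gives (3). ∎

### 3.4 Copycat and constants

**Lemma 3.3.** *$\mathrm{Tr}(M)$ is a strategy. If $M$ is a variable or a constant, it equals $[\![M]\!]$.*

*Proof.* An O-move adds a thread, which may wait, and a P-move removes one. Their effect on calls matters only to the legality of O-moves. So an O-move can be made earlier, and a P-move later, whenever the result is a play. This proves saturation, and the other closure conditions are immediate.

Now let $M$ be a variable or a constant. Its generating plays are traces, so $[\![M]\!]\subseteq\mathrm{Tr}(M)$.

For the converse, consider the thread started by any O-move. It takes a bounded number of silent steps, at most one of which reads or writes a shared location. It then makes a P-move, ends at a join, or blocks at a semaphore. The one exception is the initial thread of $\mathsf{par}$, which makes two P-moves.

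Extend a given run until no thread can move, and let $s$ be the resulting trace. Gather each O-move, together with all the steps of its thread, at the time of that thread's shared access. If there is no such access, gather them at the time of the O-move. Move blocked requests to the end.

Shared accesses keep their order. O-moves have only moved later and P-moves only earlier, so everything that Opponent must wait for still comes first. The result is therefore a run. Its trace $u$ is a generating play followed by O-moves, so $u\in[\![M]\!]$. Any O-move that precedes a P-move in $u$ also precedes it in $s$.

The permutations of $s$ that are plays are the linear extensions of a partial order. In this order each move follows its justifier, and the answer to a question follows the answers to the questions it justifies. One linear extension can be turned into another, through linear extensions, by swapping only adjacent pairs on which the two disagree. Going from $u$ to $s$, all these swaps are allowed by saturation. Hence $s$ and its prefixes are in $[\![M]\!]$. ∎

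### 3.5 Composition

**Lemma 3.4.** *$\mathrm{Tr}(MN)$ is obtained from $\mathrm{Tr}(M)$ and $\mathrm{Tr}(N)$ by interaction and hiding.*

*Proof.* Let $N:B$. The *split system* runs one machine for $M$, and a fresh machine for $N$ at each initial $B$-question. The machines synchronise on $B$-moves.

A $B$-move is legal for its sender by Lemma 3.2. It is then legal for its receiver, because the two agree on which $B$-questions are unanswered. An external O-move is legal after hiding exactly when it is legal in its own component. So the traces of the split system are exactly the interactions.

Let $p_0$ be the initial question and $p_0.B$ its argument of type $B$. Call $p_0.B$, the names of $B$-questions, and their arguments other than those in $\Gamma$, *internal*. Define an erasure $e$ on configurations by recursion on the age of names.

- Replace $p_0.B$ by $N[p_0]$.
- Replace the $\Gamma$-arguments of an initial $B$-question by those of $p_0$.
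- If the $B$-question $p$ was asked by the call $p\mapsto(E,\kappa)$, replace each internal $p.j$ by $e(E_j)$, and replace $\mathsf{ret}\,p$ by $e(\kappa)$. Drop that call.

After the initial question, the erased configuration is the one that $MN$ reaches by its first silent step.

A $B$-move leaves the erasure unchanged. Indeed, a question replaces $\langle p.j\mid E'\mid\kappa'\rangle$ by $\langle E_j\mid E(p')\mid\mathsf{ret}\,p'\rangle$, and both erase to $\langle e(E_j)\mid e(E')\mid e(\kappa')\rangle$. The case of $p_0.B$ is the same, with $N[p_0]$ in place of $e(E_j)$. An answer replaces $\langle v\mid\mathsf{ret}\,p\rangle$ by $\langle v\mid\kappa\rangle$, and these too have the same erasure.

Erasure commutes with substitution. So every other step of the split system erases to the same step of $MN$, with the justifiers required by hiding.

Conversely, suppose an erased thread can take a step. Make $B$-moves in the original thread for as long as its head is an internal variable, or it is returning a literal to an internal $\mathsf{ret}$. This terminates, since the internal name being followed becomes strictly older each time. Afterwards the thread has the same head constructor and spine shape as its erasure. If it is returning a literal, it also has the same first frame. The same rule therefore applies. External O-moves are matched directly. ∎

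### 3.6 Fixpoint

*Proof of Theorem 3.1.* By induction on $M$. Lemma 3.3 treats variables and constants, and Lemma 3.4 treats application. For abstraction, pairing and projection, one silent step takes the initial thread to an initial thread of the relevant subterm.

For $\mu x.M$, let $\Omega$ be a constant with no rule. The induction hypothesis and Lemma 3.4 give $\mathrm{Tr}(X_i)=[\![X_i]\!]$ for all $i$. The term $X_{i+1}$ reaches $M[X_i/x]$ in two silent steps, just as $\mu x.M$ reaches $M[\mu x.M/x]$ in one. Replacing every residual $X_j$ by $\mu x.M$ thus turns a run of $X_i$ into a run of $\mu x.M$ with the same trace. Every run with fewer than $i$ unfoldings arises in this way. Hence $\mathrm{Tr}(\mu x.M)=\bigcup_i\mathrm{Tr}(X_i)$. ∎

## 4 Distributed compilation for ICA

A *placement* assigns a node to each subterm occurrence. The gateway is the node of the whole term. A net *respects* the placement if the code of each subterm runs on its node, and each variable or semaphore is stored on the node of its declaration. Open terms are handled by abstracting their free variables, which does not change the arena.

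**Theorem 4.1.** *There is an absolute constant $c$ with the following property. For every closed ICA term $M:A$ and every placement, there is a four-register HRAM net $G$ that respects the placement, has size polynomial in $|M|+|A|$, and behaves as follows against a legal Opponent.*

1. *$G$ implements $[\![M]\!]$. Every run of $G$ simulates a reference run with the same play, and every reference run is simulated. If $G$ can do nothing but wait for input, the same is true of the simulated configuration.*
2. *A run that simulates $n$ silent steps and a play $s$ takes time at most*
$$c\,(n+|A|\,|s|)\log(|M|+|A|)$$
*and sends at most $c\,(n+|A|\,|s|)$ messages.*
3. *No thread accesses an unallocated cell. After a complete play, all heaps become empty without further input.*

We describe $G$ as a located flowchart and then apply Lemma 2.1.

### 4.1 Closures and environments

A *closure* is a label and a name. It has one of three forms:

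- the label of a subterm that is **not a variable**, with the record of the innermost enclosing binder;
- the label of a run-time constant, or of a pair of them, with the record of its location;
- a gateway label for an argument position in $A$, with the name of an O-question.

A continuation is the label of some return code, with the name of a frame record on the node of that code.

A spine is a linked list of records, each holding a closure or a projection. Each link is a name together with the label of a service routine on the node that holds the record. A spine record can thus be read or popped from anywhere by two computed jumps.

Entering a binder allocates an *environment record* on the binder's node, holding the bound closure. This record is also pushed onto the continuation as a frame. Its return code frees it and passes the returned value on.

To link these records we use the following result of Myers [17]. There is a function $J$, with $J(0)=0$ and $J(d)\in\{d-1,\,J(J(d-1))\}$ for $d\geq1$, such that every $d'\le d$ can be reached from $d$ in $O(\log(d+2))$ moves of the forms $i\mapsto i-1$ and $i\mapsto J(i)$. In a *Myers list*, the entry at depth $d$ points to those at depths $d-1$ and $J(d)$. Such a list can be extended in constant time without changing old entries, and searched in logarithmic time.

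**Lemma 4.2.** *An environment can be extended with $O(1)$ actions, and a variable can be looked up with $O(\log|M|)$ actions. Each operation changes node $O(1)$ times and makes no computed jump.*

*Proof.* Divide the chain of binders enclosing a subterm into *segments*, which are maximal runs of binders on one node. The records of a segment form a Myers list. Each of them also points to a *directory*. This is a Myers list, stored at the gateway, whose entries are the last records of the earlier segments.

A binder that continues a segment extends that segment's list and inherits the directory. A binder that opens a segment first extends the directory by the name of the current record. The new directory record is pushed onto the continuation, like an environment record.

A lookup goes to the node of the current record. If the binder is in an earlier segment, the lookup goes on to the gateway, searches the directory, and proceeds to that segment's node. It then searches the segment and returns. All depths and nodes are determined by the syntax, so the code is a straight line. ∎

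### 4.2 Terms and moves

Each subterm has code on its own node which follows the corresponding reference rule.

- An application pushes the closure of its argument. If the argument is a variable, it looks the variable up and pushes the closure found there. A projection pushes its index.
- A variable in head position is looked up, and the thread jumps to the closure found.
- An abstraction pops a closure and extends the environment with it. A $\mu$-binder extends the environment with its own closure.
- A pair pops a projection and branches. A literal jumps to the continuation.
- Constants pop their arguments and allocate their frames locally. A frame is freed when it is popped.
- A variable's location is a field of its $\mathsf{del}$ frame. It is accessed by a single read or swap.
- At a join, each thread swaps $1$ into the location field. The thread that obtains $0$ ends, and the other frees the frame.

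The gateway implements the visible steps.

- On a jump to an external variable, it reads the shape of the spine and allocates a record $(E,\kappa)$ for the call. It asks the question with the name of this record as the fresh name.
- On a non-initial O-question, the justifier is the name of a call record. The gateway reads the required closure from that call's spine, builds the generic spine and a $\mathsf{ret}$ frame, and jumps to the closure. An initial question does the same with the closure of $M$.
- On an O-answer, it frees the call record and its spine, and returns the value to $\kappa$.
- The return code of a $\mathsf{ret}$ frame frees the frame and outputs the answer.

The flowchart has $O(|M|\log|M|+|A|^2)$ vertices.

### 4.3 Semaphores

Spinning would destroy the time bound, so blocked requests are stored in the heap. All of the following takes place on the semaphore's node.

A *meeting record* has a flag, fields for a request, and a field for a *baton*. A party *arrives* by filling in its own fields and then swapping $1$ into the flag. The party that obtains $1$ is the *second* arrival.

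The semaphore has two tail fields, one for grabs and one for releases. Initially they hold fresh meeting records $g_1$ and $r_1$, and the baton has arrived at $g_1$ carrying the name $r_1$.

A request with continuation $\kappa$ allocates a meeting record $z'$ and swaps it into the appropriate tail, obtaining $z$. It arrives at $z$ carrying $(\kappa,z')$. If it is first, its thread ends. If it is second, it *grants* $z$.

To grant a record $z$ that holds a request $(\kappa,z')$ and a baton carrying $y$, a thread does the following in order.

1. Free $z$.
2. Arrive at $y$ as the baton, carrying $z'$. If second, fork a thread to grant $y$.
3. Return $0$ to $\kappa$.

The return code of the semaphore's $\mathsf{del}$ frame also frees the two records in the tails.

**Lemma 4.3.** *Grants alternate between grabs and releases, starting with a grab. Each request costs $O(1)$ actions and one computed jump. If no thread is running, no stored request is enabled. If every request made has returned, the only meeting records left are those in the tails.*

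*Proof.* The $i$-th grab to swap the tail obtains $g_i$ and installs $g_{i+1}$. Releases do the same with $r_i$. By induction, the baton visits $g_1,r_1,g_2,r_2,\dots$ in this order, and each grant passes it to the next record. A record is granted and freed exactly once, after both parties have arrived.

Suppose no thread is running. Then the baton is waiting at the oldest ungranted record of the enabled kind. If any request of that kind were stored, one would have arrived at this record, and the record would have been granted. The remaining claims are immediate from the protocol. ∎

### 4.4 Correctness and cost

*Proof of Theorem 4.1.* A closure denotes its subterm, with each free variable replaced by the denotation of the closure bound to it. Spines and continuations are decoded accordingly, skipping environment and directory frames. Lookups, and returns through these skipped frames, do not change the denoted thread.

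Give each reference step a *commit point* in its code:

- for a move, the external transition of the net;
- for a variable access or a join, the read or swap of the location;
- for a semaphore operation, the second arrival at its meeting record;
- for any other step, its last action.

A stored request denotes a reference thread that has yet to perform its semaphore operation.

*Safety.* Insert the environment and directory frames into the forest of Lemma 3.2. Each frame or call owns its record. A spine is owned by its thread or call, and meeting records are owned by the semaphore's $\mathsf{del}$ frame. We claim that every name held by a vertex, apart from Opponent's names, refers to a record owned by that vertex or by an ancestor.

The claim is preserved for the same reasons as Lemma 3.2(2). A new environment or directory frame is inserted directly above a thread and contains only names held by that thread. Popping a frame passes its closures to the thread that replaces it. An O-question passes a closure from a call to a descendant.

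A frame or call is freed by the thread that replaces it, when it has no other descendants. A spine record is freed only by its owner. Two cases involve races.

- The first thread at a join, or the first request at a meeting record, touches no shared record after its swap.
- A granting thread passes the baton before it returns. It is therefore still below the semaphore's $\mathsf{del}$ frame while it does so.

Thus no freed record is accessed. Asynchronous delivery does not affect this. An O-question belongs to the forest from the moment it is input, and its call cannot legally be answered before the question itself is.

After a complete play the forest is empty, by Lemma 3.2(1). Every record has been freed along with its owner, using Lemma 4.3 for meeting records. Any remaining threads only have to free their private records and end. This proves (3).

*Simulation.* Outside the semaphore protocol, the only fields that change are locations, and these are accessed at commit points. By the safety argument and Lemma 4.3, the commit points of a run, taken in order, are therefore steps of a reference run with the same trace.

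Conversely, given a reference run, execute the code of its steps one at a time. Start each semaphore request only when the reference run performs it, so that it is granted at once. This reproduces the trace.

With Theorem 3.1, these two directions show that $G$ implements $[\![M]\!]$. If $G$ can only wait for input, then every remaining reference thread is a stored request, and by Lemma 4.3 none is enabled. This proves (1).

*Cost.* Charge each return through an environment or directory frame to the step that allocated the frame.

A closure never points to the code of a variable. So a thread makes at most one head lookup between two commit points. The rest of a silent step consists of $O(1)$ lookups, extensions, computed jumps and ordinary actions. A move needs $O(|A|)$ such operations, because the spines involved eliminate types occurring in $A$. Work towards a step that has not yet committed is charged to the preceding commit point, which produces at most two reference threads.

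By Lemmas 2.1 and 4.2, each operation takes $O(\log(|M|+|A|))$ transitions and $O(1)$ messages. This proves (2). ∎

### 4.5 The cost of mediated composition

In [10], the net for $MN$ relays every move of the interaction between $[\![M]\!]$ and $[\![N]\!]$. The mediator keeps a heap cell for each unanswered question. We now show how expensive this can be.

Fix $m\geq1$. Let $B_0=\mathsf{com}$ and $B_{j+1}=B_j\to(B_j\to\mathsf{com})\to\mathsf{com}$. Define terms $I_j:B_j$ by $I_0=\mathsf{skip}$ and $I_{j+1}=\lambda h.\lambda f.fh$. Put $T_0[g]=g$ and
$$T_{j+1}[g]=g\,I_j\,\big(\lambda h_1.\,g\,h_1\,(\lambda h_2.\cdots g\,h_{m-1}\,(\lambda h_m.T_j[h_m])\cdots)\big).$$

**Proposition 4.4.** *The program $(\lambda g.T_d[g])\,I_d:\mathsf{com}$ has size $O(dm)$ and terminates in $O(dm)$ reference steps. The interaction between its function and its argument reaches at least $(2m)^d$ unanswered questions.*

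*Proof.* Each of the $dm$ calls to some $I_{j+1}$ takes a constant number of reference steps.

For the interaction, consider the split system of Lemma 3.4, which here has a single thread. Define the *delay* of a term to be $0$ unless it is an internal variable. The delay of an internal variable is one more than that of the term it stands for. A thread whose head has delay $L$ asks $L$ questions before its head is no longer a variable. Each question adds one to the delay of every argument on the spine.

Suppose $g$ has delay $L$ and ultimately stands for $I_{j+1}$. Suppose $h$ has delay $D$, and $f$ is an abstraction. Evaluating $g\,h\,f$ reaches $I_{j+1}$ with arguments of delays $D+L$ and $L$. Applying the second to the first then binds the parameter of $f$ to a term of delay $D+2L$.

So $T_{j+1}[g]$ leads to $T_j[h_m]$, where $h_m$ has delay $2mL$ and stands for $I_j$. The initial delay is $1$, so the final head has delay $(2m)^d$. It asks that many questions before any answer is given. ∎

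Place the function and the argument on different nodes. The net of [10] then needs at least $(2m)^d$ messages and heap cells. The net of Theorem 4.1 needs $O(dm)$ messages.

## 5 The overhead is optimal

A compiler knows every variable access in advance, so one might hope for an environment layout with constant amortised cost. In this section we show that no net achieves this.

The *round-robin* schedule keeps all threads and pending messages, called *items*, in a queue. A *turn* removes the first item, performs its next transition, and appends the resulting items, of which there are at most two. An item with no transition is discarded. It could never move again, since names are not reused. A run of time $T$ has at most $2T$ turns.

Our Opponent replies immediately to each output. It is *sequential*: it either answers the last unanswered question or asks a question justified by the last move.

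**Theorem 5.1.** *For every number $r$ of registers there is $c_r>0$ such that the following holds for all large primes $q$. There is a closed PCF term*
$$M_q:((\mathsf{exp}\to\mathsf{exp})\to\mathsf{exp})\to\mathsf{exp}\to\mathsf{exp}$$
*of size $O(q^2\log q)$ with this property. Let $G$ be any net with $r$ registers that is P-closed with respect to $[\![M_q]\!]$, and let $k\ge1$. Then there is a sequential Opponent against which the round-robin run of $G$ either never completes the play, or completes a play $s$ in time at least*
$$c_r\,(n+|s|)\log|M_q| .$$
*Here $n$ is the number of silent reference steps for $s$, and $n+|s|=\Theta(kq\log q)$.*

*If $G$ implements $[\![M_q]\!]$ and does not use `fork`, then the play is completed and the schedule is irrelevant.*

Since $k$ is arbitrary, the theorem excludes every bound of the form $o(\log|M|)\cdot(n+|s|)+f(M)$, whatever the function $f$. Precomputation therefore does not help.

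### 5.1 The term and its Opponent

Let $t=\lceil\log_2q\rceil$ and $m=tq$. Index variables $x_1,\dots,x_m$ by the *points* of $\{1,\dots,t\}\times\mathbb F_q$. There are $q^2$ *lines* $\{(i,ai+a'):1\le i\le t\}$, for $a,a'\in\mathbb F_q$. Each point lies on $q$ lines, and two distinct points lie on at most one.

Let $Q$ be a complete binary tree of conditionals on a variable $b$, of depth $\lceil2\log_2q\rceil$. Each leaf is the sum of the $t$ variables on some line, and every line occurs. Define
$$
\begin{aligned}
M_q&=\lambda f.\lambda b.\Big(\mu F.\lambda y.\ \mathsf{if}\ b\ \ R\ \ \big(f(\lambda x_1.\,f(\lambda x_2.\cdots f(\lambda x_m.\,F(Q+y))\cdots))\big)\Big)\,0,\\
R&=\mu z.\ \mathsf{if}\ b\ \ 0\ \ (y+z).
\end{aligned}
$$
Opponent plays in three phases.

**Set-up.** Opponent answers the outer test with $1$ a total of $k$ times, and each time P calls $f$, Opponent asks for the argument. This introduces $km$ names $p_{h,i}$, for $h\le k$ and $i\le m$. The name $p_{h,i}$ belongs to the question that binds the $h$-th instance of $x_i$. Opponent then answers the outer test with $0$. Now $y$ is a sum of $k$ instances of $Q$.

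**Rounds.** Opponent answers the test in $R$ with $1$ a total of $q$ times. Each such answer starts a *round*, which ends when P asks that test again. In a round, P evaluates all $k$ instances of $Q$. By its answers to $b$, Opponent selects a line $L_h$ in instance $h$. P must then ask a question justified by each $p_{h,i}$ with $i\in L_h$, and Opponent answers $0$. We call these $kt$ names the *targets* of the round.

**End.** Opponent answers the test in $R$ with $0$, and then answers the pending calls of $f$ as they come up.

The set-up and the end take $\Theta(km)$ reference steps and moves. Each round takes $\Theta(k\log q)$. So $n+|s|=\Theta(kq\log q)$.

The reference machine has a single thread throughout. By Theorem 3.1 and P-closure, every output of $G$ is the move described above.

### 5.2 The cost of a round

Fix the configuration at the start of a round, just after Opponent's answer has joined the queue. Let $H$ be the directed graph whose vertices are the items in the queue and the names that have occurred so far. We call these vertices *old*. An item points to the names it carries and to the next item. An allocated name points to the names in its cell. Out-degrees are at most $\Delta=r+1$.

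**Lemma 5.2.** *If the round is completed in $U$ turns, then $H$ contains a directed tree with at most $\Delta U$ vertices that includes all the targets.*

*Proof.* Let $W$ consist of the old items that take a turn in the round, together with the old names carried by any item when it takes a turn. Then $|W|\le\Delta U$. Every target is in $W$, because it is carried by an output message.

Order $W$ by first appearance in a turn, putting an item before its names. It suffices to show that every vertex of $W$ but the first has an incoming edge from an earlier one. For items this holds because they take their turns in queue order.

For a name $p$, consider the first item that takes a turn while carrying $p$. If the item is old, it has an edge to $p$. It cannot be one of Opponent's later answers, since those carry only a name that has just been output.

Otherwise the item arose from a thread that did not carry $p$. That thread must have obtained $p$ by reading a component of a cell, named $p'$ say. The component was not written during this round, since the writer would have carried $p$ earlier. So $p'$ is old, it is earlier in $W$, and $p'\to p$ is an edge of $H$. ∎

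Let $\delta=\lfloor\frac14\log_\Delta q\rfloor-1$, so that $\Delta^{2\delta+2}\le\sqrt q$. Two distinct names are *close* if some vertex of $H$ reaches both by paths of length at most $\delta$.

**Lemma 5.3.** *Suppose the time spent before the round is at most $kq^{3/2}$. Then Opponent can choose the lines so that the round, if completed, takes at least $\delta k(t-2)/(2\Delta)$ turns.*

*Proof.* A transition increases the total number of items and cells by at most one. So at most $kq^{3/2}$ vertices of $H$ have outgoing edges. Each reaches at most $\Delta^{\delta+1}$ vertices within $\delta$ steps. The number of close pairs is therefore at most
$$kq^{3/2}\,\Delta^{2\delta+2}\le kq^2 .$$

Choose $L_1,\dots,L_k$ independently and uniformly. Two given distinct names are both targets with probability at most $1/q^2$. Within one instance, this is because two points lie on at most one line. Across instances, it follows from independence. Hence some choice makes at most $k$ pairs of targets close. Opponent makes that choice.

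Take the tree $W$ of Lemma 5.2 and list the $kt$ targets in depth-first order. The tree distances between consecutive targets sum to at most $2|W|$. Two targets at tree distance at most $\delta$ are close, through their nearest common ancestor. So at least $kt-1-k$ of these distances exceed $\delta$, and
$$2\Delta U\ge2|W|\ge\delta(kt-1-k)\ge\delta k(t-2).\qquad∎$$

*Proof of Theorem 5.1.* Opponent uses Lemma 5.3 whenever it applies, and otherwise chooses the lines arbitrarily. Suppose the play is completed in time $T$.

If $T>kq^{3/2}$, then $T\ge kq\log^2q$ for large $q$. Otherwise the lemma applies in all $q$ rounds, and
$$2T\ge\frac{q\,\delta k(t-2)}{2\Delta}=\Omega_r(kq\log^2q).$$
Since $n+|s|=\Theta(kq\log q)$ and $\log|M_q|=\Theta(\log q)$, the bound follows in both cases.

Without `fork`, only an input increases the number of items, and every output decreases it. An alternating play therefore has at most one item at a time, and its run is unique up to renaming. If $G$ implements $[\![M_q]\!]$, this run produces every required P-move. ∎

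The proof follows only the movement of names. It remains valid with arbitrary unit-cost integer operations and unit-cost computed jumps.

## 6 Conclusions, further work

The game semantics of ICA can be implemented on a network with constant-size messages, no garbage collection, and a constant number of messages per source step. For a fixed interface type, the best possible worst-case time overhead on HRAM nets is $\Theta(\log|M|)$ per step. The upper bound covers all of ICA under every schedule. The lower bound already holds for PCF against a sequential Opponent.

These results have limits. The lower bound uses the atomicity of names, so it does not apply to machines with address arithmetic. For nets with `fork`, it concerns a particular fair schedule rather than the most favourable one. Our nets play the game protocol only at their external interface. They can be linked to separately compiled components with the mediators of [10], but such a boundary is again subject to Proposition 4.4.

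We have also not optimised space, since a tail call keeps its frame until it returns. It remains open whether the bounds of Theorem 4.1 can be combined with a heap proportional to the live data.
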